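\documentclass[a4paper, 11pt, leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sign}{sign}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\csubset}{\subset\!\subset}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathbf{G}}
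\newcommand{\NN}{\mathscr{N}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\RR}{\varrho}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}

\title{Topological singular set of vector-valued maps: \\ a construction by dyadic grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 Canevari and Orlandi associated with any bounded map $u\in W^{1,k-1}(\Omega,\,\R^m)$
 a family of flat chains~$\S_y(u)$, which describe the topological singularities of~$u$
 relative to a closed, $(k-2)$-connected manifold~$\NN\subseteq\R^m$.
 We give a simpler proof of their theorem. The chain~$\S_y(u)$ is the limit of the duals
 of obstruction cocycles on dyadic grids, and its estimates follow from one inequality
 for maps defined on a box. We use neither transversality nor any previous approximation
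 theorem for manifold-valued Sobolev maps. We also show that the uniqueness part of the
 theorem fails as literally stated, and we prove it in a corrected form.
\end{abstract}

\section{Introduction}

Let~$\NN\subseteq\R^m$ be a smooth, closed manifold and let~$\Omega\subseteq\R^d$ be a smooth,
bounded domain. If~$\NN$ is a sphere, the topological singularities of a Sobolev map
$u\colon\Omega\to\R^m$ are described by the distributional Jacobian. For targets such as the real
projective plane, whose homotopy groups have torsion, differential forms do not suffice.
Canevari and Orlandi~\cite{CO1} replaced the Jacobian with an operator~$\S$, whose values are
families of flat chains with coefficients in a homotopy group of~$\NN$.

The purpose of this paper is to give a simpler proof of their main result,
\cite[Theorem~3.1]{CO1}, which is Theorem~\ref{th:main} below. We prove the existence and continuity
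of~$\S$, and its five properties (P\textsubscript{1})--(P\textsubscript{5}), under the original
hypotheses. One part of the statement has to be corrected. Continuity and the intersection
property~(P\textsubscript{1}) do not determine~$\S$, because~(P\textsubscript{1}) says almost nothing
about chains whose support is all of~$\Omega$ (Remark~\ref{rk:nonunique}). We prove uniqueness
under a mild condition that excludes such chains.

The paper is organised as follows. Earlier work is discussed in Section~\ref{sect:background} and the
argument is outlined in Section~\ref{sect:sketch}. Section~\ref{sect:prelim} contains the notation
and the main inequality, Lemma~\ref{lemma:box}. The theorem is stated in Section~\ref{sect:statement}
and proved in the rest of Section~\ref{sect:S}.

\subsection{Background and motivation}
\label{sect:background}

Flat chains were used to describe the singularities of $\NN$-valued maps by Pakzad and
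Rivi\`ere~\cite{PR}. The extension to vector-valued maps in~\cite{CO1} (see also the
survey~\cite{COsurvey}) rests on the projection method of Hardt, Kinderlehrer and
Lin~\cite{HKL, HardtLin}. One takes a retraction~$\RR$ onto~$\NN$, defined away from a complex~$\X$ of
codimension~$k$, and averages over~$y\in\R^m$ the estimates for~$\RR\circ(u-y)$.
In~\cite{CO1}, Thom's transversality theorem makes $(u-y)^{-1}(\X)$ a smooth complex when~$u$ is smooth.
Its cells are given multiplicities, the resulting chain is shown to be a cycle, and the estimates come
from an oriented coarea formula. The passage to Sobolev maps relies on the approximation theorems of
Bethuel~\cite{Bethuel} and Hang and Lin~\cite{HangLin}, on a constancy theorem for flat chains,
and on the removal of singularities in~\cite{PR}.

Grids have been used in this subject before. Alberti, Baldo and Orlandi~\cite{ABO} approximate
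Jacobians by chains on a dual grid, and~\cite{CO2} follows their strategy for the operator~$\S$.
Closest to our approach is the recent paper~\cite{CO3}, where grids are used to construct the singular set
of $\NN$-valued maps in the case~$d=k$. That paper allows for more general targets, and works with a class
of $0$-chains that is larger than the class of flat chains.

\subsection{Sketch of the construction}
\label{sect:sketch}

We fix integers $k\geq 2$, $d\geq k$, $m\geq k$, and we assume throughout that
\begin{enumerate}[label=(H)]
 \item $\NN$ is compact and $(k-2)$-connected, and~$\pi_1(\NN)$ is abelian if~$k=2$.
\end{enumerate}
Let~$u$ be smooth. For a.e.~$y$, the map~$\RR\circ(u-y)$ is continuous on the boundary of every
$k$-face~$Q$ of the grid of size~$h$. Let~$\ell_y(u,\,Q)\in\pi_{k-1}(\NN)$ be its class there,
and let~$Q^*$ be the face dual to~$Q$. We set
\[
 \S^h_y(u) := \sum_Q \ell_y(u,\,Q)\,Q^*, \qquad \S_y(u) := \lim_{h\to 0}\S^h_y(u).
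\]
The estimates come from the inequality
\[
 \int_{\R^m} |\ell_y(f,\,Q)|\,\d y \leq C\int_Q |\partial_1 f|\cdots|\partial_k f|,
\]
which we prove by cutting~$Q$ into small pieces. For~$f=u$, it bounds the mass of~$\S^h_y(u)$.
For the affine homotopy between two maps~$u_0$, $u_1$, it bounds the mass of a chain whose boundary is
$\S^h_y(u_1)-\S^h_y(u_0)$. The limit exists because~$\S^h_y(u)$ is the image of~$\S^{h/2}_y(u)$
under a Lipschitz map close to the identity.

The intersection of~$\S_y(u)$ with a translated cube can be read off from the definition. The resulting
identity passes to Sobolev maps, and it gives both~(P\textsubscript{1}) and uniqueness.
It remains to approximate~$\RR\circ(u-y)$ by smooth maps away from the support of~$\S_y(u)$.
We do so by correcting the map on the $(k-1)$-skeleton of a grid and composing with an explicit deformation.

\subsection{Concluding remarks}

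Several ingredients are borrowed. The averaging in~$y$ and the use of the affine homotopy are as
in~\cite{HKL, CO1}. The cochains we consider are the obstruction and difference cochains of classical
topology~\cite{Steenrod}. Lemma~\ref{lemma:White} is due to White~\cite{WhiteDef}.
Section~\ref{sect:removal} combines the dipoles of~\cite{BCL, Bethuel1990, PR}, the good and bad cubes
of~\cite{Bethuel}, and the shrinking argument of~\cite{White86, HangLin}. Approximability criteria for
general targets can be found in~\cite{HangLin, BPVS}; we do not use them.

Apart from Fleming's basic theory of flat chains, the Federer--Fleming deformation theorem and textbook
topology, we only need the retraction of Hardt and Lin, which is part of the statement.
The cell structure of~$\X$ is used only through the volume bound in~\eqref{retraction}.
We do not discuss the applications to density and lifting problems given in~\cite{CO1}.

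\section{Notation and preliminaries}
\label{sect:prelim}

We write
\[
 p := k-1, \qquad n := d-k, \qquad \G := \pi_{k-1}(\NN).
\]
The letter~$C$ denotes constants that depend only on~$d$, $k$, $\NN$, the retraction~$\RR$ and the norm
on~$\G$. The Lebesgue measure of a set~$E$ is~$|E|$. For two maps~$u_0$, $u_1$, we set
\[
 \DD(u_0,\,u_1) := |u_1-u_0|\left(|\nabla u_0|^p + |\nabla u_1|^p\right)\!.
\]
By dominated convergence along subsequences, $\DD$ is continuous from~$W^{1,p}\times W^{1,p}$ to~$L^1$,
as long as the maps stay bounded in~$L^\infty$.

\subsection{Flat chains and cubical grids}

By~(H) and Hurewicz's theorem, $\G$ is identified with~$H_p(\NN)$ and with the set of free homotopy classes
of maps~$\mathbb{S}^p\to\NN$. As in~\cite{CO1}, we fix finitely many generators of~$\G$ and let~$|g|$ be the
word length of~$g$. In particular, $|g|\geq 1$ if~$g\neq 0$.

We refer to~\cite{Fleming} for the group~$\F_j$ of flat $j$-chains in~$\R^d$ with coefficients in~$\G$,
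and for its subgroup~$\M_j$ of chains of finite mass. They are complete with respect to the flat norm~$\F$
and the mass~$\M$, respectively. The chains supported in a given closed set form a closed subgroup of~$\F_j$.
The mass is lower semi-continuous under flat convergence, and so is $T\in\M_j\mapsto\M(T\mres U)$ if~$U$ is open.
The group~$\F_j(\Omega;\,\G)$ is the quotient of~$\F_j$ by the chains supported in~$\R^d\setminus\Omega$,
and~$\F_\Omega$ is the quotient norm. If~$R$ has finite mass, then~$R$ and~$R\mres\Omega$ have the same class, so
\begin{equation}\label{relative}
 \F_\Omega(\partial R)\leq\M(R\mres\Omega).
\end{equation}
An \emph{integral chain} is a compactly supported chain~$R$ with coefficients in~$\Z$ such that
$\M(R)+\M(\partial R)<+\infty$. Its translate by~$a\in\R^d$ is written~$R+a$.

\paragraph{Intersection index.}
Let~$T\in\F_j$ and let~$R$ be an integral $(d-j)$-chain. If both are polyhedral then, for a.e.~$a$,
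the chains~$T$ and~$R+a$ cross at finitely many points. We denote by~$\I_a(T,\,R)\in\G$ the number of crossings,
counted with signs and multiplicities. We have
\begin{equation}\label{I-basic}
 \int_{\R^d}|\I_a(T,\,R)|\,\d a\leq\M(T)\,\M(R), \qquad
 \I_a(\partial T',\,R) = \pm\,\I_a(T',\,\partial R)
\end{equation}
for any $(j+1)$-chain~$T'$, with a sign that depends only on the dimensions. The inequality follows from the
change of variables $(x,\,x')\mapsto x-x'$, and the equality holds because the endpoints of the $1$-chain
$T'\cap(R+a)$ add up to zero. Together, they give
\begin{equation}\label{I-flat}
 \int_{\R^d}|\I_a(T,\,R)|\,\d a\leq\F(T)\left(\M(R)+\M(\partial R)\right)\!,
\end{equation}
and the same bound with~$T$ and~$R$ exchanged. By polyhedral approximation, $\I_a(T,\,R)$ is then defined for all~$T$,
$R$ and a.e.~$a$. It is bi-additive, it satisfies~\eqref{I-basic} and~\eqref{I-flat}, and it vanishes for a.e.~$a$
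such that $\spt T\cap\spt(R+a)=\emptyset$.

Suppose that $\spt\partial T\cap\spt R=\spt T\cap\spt\partial R=\emptyset$. For small~$b$, we can write
$(R+b)-R=\partial B+A$, where~$B$ and~$A$ are swept out by~$R$ and~$\partial R$. Hence $\I_{a+b}(T,\,R)=\I_a(T,\,R)$
for a.e.~small~$a$, so~$\I_a(T,\,R)$ is a.e.~constant near~$a=0$. This constant is the intersection
index~$\I(T,\,R)$ of~\cite{CO1}. If~$\spt R\subseteq\Omega$, it depends only on the class of~$T$ in~$\F_j(\Omega;\,\G)$.

\paragraph{Dyadic grids.}
The letter~$h$ will denote a number of the form~$2^{-i}$, $i\geq 0$. Let~$K_h$ be the cubical grid with
vertices~$h\Z^d$, and let~$K_h^j$ be the set of its $j$-faces, each with a fixed orientation.
A \emph{dyadic chain} is a finite, integer combination of faces of some~$K_h$.
We say that a set is \emph{thin} if it is disjoint from almost every translate of each dyadic $p$-face.
For instance, any $\mathscr{H}^{n+1}$-negligible set is thin.

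The deformation theorem \cite[4.2.9]{Federer} states that any integral chain~$R$, in any Euclidean space, can be written as
$R=P+A+\partial B$, where~$P$ is a chain of~$K_h$, the chains $A$, $B$ are integral, all three are supported within
distance~$Ch$ of~$\spt R$, and
\[
 \M(P)\leq C\,\M(R)+Ch\,\M(\partial R), \qquad \M(A)\leq Ch\,\M(\partial R), \qquad \M(B)\leq Ch\,\M(R).
\]

For~$Q\in K^j_h$, let~$Q^*$ be the $(d-j)$-cube of side~$h$ that is orthogonal to~$Q$ and has the same centre,
oriented so that~$\I(Q^*,\,Q)=1$. A finitely supported cochain $c\colon K_h^j\to\G$ defines the chain
$c^*:=\sum_Q c(Q)\,Q^*$. If $b\in(-h/2,\,h/2)^d$, then~$Q^*$ is the only dual $(d-j)$-face that meets~$Q+b$.
Therefore, if~$a_h$ is the point of~$h\Z^d$ nearest to~$a$, we have
\begin{equation}\label{dual}
 \I_a(c^*,\,P) = c(P+a_h), \qquad \partial c^* = \pm(c\circ\partial)^*
\end{equation}
for any $j$-chain~$P$ of~$K_h$ and a.e.~$a$. (The second equality follows from the first and from~\eqref{I-basic}.)
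Moreover, $K_h^j$ consists of the lattice translates of~$\binom{d}{j}$ faces, so~\eqref{I-basic} implies
\begin{equation}\label{average}
 h^{-d}\int_{[0,\,h]^d} h^{d-j}\sum_{Q\in K^j_h}|\I_a(T,\,Q)|\,\d a\leq C\,\M(T)
 \qquad\textrm{for any } T\in\M_{d-j}.
\end{equation}

\begin{lemma}[White~\cite{WhiteDef}]\label{lemma:White}
 Let~$T\in\F_n$. Suppose that $\I_a(T,\,Q)=0$ for any dyadic $k$-face~$Q$ and a.e.~$a$ such that
 $Q+a\subseteq\Omega$. Then, $T=0$ in~$\F_n(\Omega;\,\G)$.
\end{lemma}
\begin{proof}
 Let $\Pi_{h,a}T:=\sum_Q\I_a(T,\,Q)\,(Q^*+a)$, where~$Q$ runs over the faces of~$K_h$ of dimension complementary to~$T$.
 By~\eqref{I-basic} and~\eqref{dual}, $\Pi_{h,a}$ commutes with~$\partial$. Then, by~\eqref{average}, the mean value
 of~$\F(\Pi_{h,a}T)$ over~$a\in[0,\,h]^d$ is at most~$C\,\F(T)$. If~$T$ is a $\G$-combination of dyadic faces and~$h$ is
 small, then~$\Pi_{h,a}T$ is a translate of~$T$ by a vector of length at most~$Ch$. Such chains are dense, by the
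 deformation theorem. Thus, for any~$T$, the mean value of $\F(\Pi_{h,a}T-T)$ tends to zero as~$h\to0$.
 Under our assumption, $\Pi_{h,a}T$ is supported within distance~$Ch$ of~$\R^d\setminus\Omega$, and the lemma follows.
\end{proof}

\subsection{The retraction over~$\NN$ and the main inequality}

By~\cite[Lemma~6.1]{HardtLin}, assumption~(H) provides a finite $(m-k)$-dimensional complex
$\X\subseteq\R^m\setminus\NN$ and a retraction $\RR\colon\R^m\setminus\X\to\NN$ whose gradient is bounded
by~$C/\dist(\cdot,\,\X)$. As in~\cite{CO1}, we fix such a pair, with~$\RR$ smooth. Setting $\theta:=\dist(\cdot,\,\X)$, we have
\begin{equation}\label{retraction}
 |\nabla\RR|\leq C/\theta, \qquad |\{\theta\leq r\}|\leq Cr^k \quad\textrm{for } 0<r\leq1.
\end{equation}
Summing over the sets $\{2^{-i-1}r<\theta\leq2^{-i}r\}$, we obtain
\begin{equation}\label{theta}
 \int_{\{\theta\leq r\}}\theta^{-p}\leq Cr \qquad\textrm{for } 0<r\leq1.
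\end{equation}
Let~$f$ be a Lipschitz map with values in~$\R^m$, defined on a finite, integer combination~$P$ of $k$-dimensional boxes.
If $f(\spt\partial P)-y$ is disjoint from~$\X$, we set
\[
 \ell_y(f,\,P) := [\RR\circ(f-y)_*(\partial P)]\in H_p(\NN)=\G.
\]
The set~$f(\spt\partial P)$ is covered by~$O(r^{-p})$ balls of radius~$r$, so $f(\spt\partial P)-\X$ is negligible
by~\eqref{retraction}. Hence~$\ell_y(f,\,P)$ is defined for~$y$ in an open set of full measure, where it is locally constant.
It is additive in~$P$, and it vanishes if~$\partial P=0$.

We will need the well-known bound
\begin{equation}\label{homology}
 |[c]|\leq C\,\M(c) \qquad\textrm{for any integral $p$-cycle~$c$ in } \NN.
\end{equation}
To see this, deform~$c$ onto a fixed, fine grid in~$\R^m$. We obtain a cycle~$c'$, with $\M(c')\leq C\,\M(c)$, in a fixed
finite complex~$L$ contained in a tubular neighbourhood of~$\NN$. The nearest-point projection induces a homomorphism
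from the $p$-cycles of~$L$ to~$\G$, which maps~$c'$ to~$[c]$. It extends to all the $p$-chains of~$L$, because the cycles
are a direct summand. Its norm is bounded on the finitely many faces of~$L$, and~\eqref{homology} follows.

\begin{lemma}\label{lemma:box}
 For any box~$Q\subseteq\R^k$ with sides parallel to the axes and any $f\in C^1(Q,\,\R^m)$, we have
 \[
  \int_{\R^m}|\ell_y(f,\,Q)|\,\d y\leq C\int_Q|\partial_1f|\cdots|\partial_kf|.
 \]
\end{lemma}
\begin{proof}
 Suppose first that $Q=[0,\,1]^k$ and that $|\partial_if|\leq\eta\leq1/k$ for all~$i$. If $\ell_y(f,\,Q)\neq0$, then
 $f(Q)-y$ meets~$\X$, so $\theta(f-y)\leq k\eta$ on the whole of~$Q$. By~\eqref{homology} and~\eqref{retraction},
 \[
  |\ell_y(f,\,Q)|\leq C\eta^p\int_{\partial Q}\big(\theta^{-p}\,\mathbf{1}_{\{\theta\leq k\eta\}}\big)(f(x)-y)\,\d x.
 \]
 We integrate in~$y$ and apply~\eqref{theta}. This gives $\int|\ell_y(f,\,Q)|\,\d y\leq C\eta^k$.

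 Now, let~$Q$ have sides~$s_1,\ldots,s_k$, and let $L_i:=s_i\max_Q|\partial_if|$. Cut the $i$-th side into
 $1+\lfloor L_i/\eta\rfloor$ equal parts. After an affine change of variables, the previous case applies to each of
 the resulting boxes. By additivity, $\int|\ell_y(f,\,Q)|\,\d y\leq C\prod_i(L_i+\eta)$. Letting~$\eta\to0$, we obtain
 \[
  \int_{\R^m}|\ell_y(f,\,Q)|\,\d y\leq C\,|Q|\prod_{i=1}^k\max_Q|\partial_if|.
 \]
 The lemma follows by applying this inequality to finer and finer partitions of~$Q$.
\end{proof}

In particular, if~$u_0$, $u_1$ are~$C^1$ on a $p$-cube~$F$ and $V(t,\,x):=(1-t)u_0(x)+tu_1(x)$, then
\begin{equation}\label{prism}
 \int_{\R^m}|\ell_y(V,\,[0,\,1]\times F)|\,\d y\leq C\int_F\DD(u_0,\,u_1).
\end{equation}

\subsection{Manifold-valued Sobolev maps}
\label{sect:Sobolev-classes}

Let $H^{1,p}(U,\,\NN)$ be the strong $W^{1,p}$-closure of~$C^\infty(\overline U,\,\NN)$. A map belongs to
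$H^{1,p}_{\mathrm{loc}}(U,\,\NN)$ if each point of~$U$ is the centre of a ball on which the map is in~$H^{1,p}$.

Homology classes on $p$-cycles are stable under $W^{1,p}$-convergence~\cite{White88, BN}. In our setting, this follows
from~\eqref{prism}. Let $c=\sum_Fn_FF$ be a translate of a dyadic $p$-cycle, and let~$w_0$, $w_1$ be $\NN$-valued and
smooth near~$\spt c$, with affine homotopy~$V$. For $|y|<\dist(\NN,\,\X)$, the map $z\in\NN\mapsto\RR(z-y)$ is homotopic
to the identity, so $[w_{1,*}c]-[w_{0,*}c]=\ell_y(V,\,[0,\,1]\times c)$. Averaging over these~$y$, we get
\[
 \big|[w_{1,*}c]-[w_{0,*}c]\big|\leq C\sum_F|n_F|\int_F\DD(w_0,\,w_1),
\]
with tangential gradients in the right-hand side. Thus, if a sequence of such maps~$w_j$ converges to~$v$ in~$W^{1,p}$ on
each face of~$c$, then~$[w_{j,*}c]$ is eventually constant, and its value depends only on~$v$. We denote it by~$[v_{|c}]$.

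Finally, let $v\in W^{1,p}(U,\,\NN)$ and let~$c$ be an integral $p$-cycle supported in the open set~$U$.
By the deformation theorem, there are dyadic cycles~$c'=c-\partial A$, with~$A$ an integral chain supported in~$U$.
We write
\begin{equation}\label{class}
 [v_*c]=g \qquad\textrm{if } [v_{|c'+a}]=g \textrm{ for any such~$c'$ and a.e.~small } a.
\end{equation}
This is consistent with the definition in~\cite{CO1}. Indeed, if~\eqref{class} holds and smooth $\NN$-valued maps~$w_j$
converge to~$v$ in~$W^{1,p}$ near~$\spt c$, then Fubini's theorem shows that $[w_{j,*}c]=g$ for large~$j$.

\section{The construction of the topological singular set}
\label{sect:S}

\subsection{Statement of the main result}
\label{sect:statement}

Let $X:=(L^\infty\cap W^{1,k-1})(\Omega,\,\R^m)$. A map defined on~$X$ is called continuous if it is continuous for the
strong $W^{1,k-1}$-topology on each $L^\infty$-bounded subset. Let $Y:=L^1(\R^m,\,\F_{d-k}(\Omega;\,\G))$, with the norm
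$\|S\|_Y:=\int\F_\Omega(S_y)\,\d y$.

\begin{theorem}\label{th:main}
 Assume~\emph{(H)}. There is a continuous map $\S\colon X\to Y$ such that, for any~$u\in X$ and a.e.~$y\in\R^m$, the chain
 $\S_y(u)$ and the map $v:=\RR\circ(u-y)$ have the following properties.
 \begin{enumerate}[label=\emph{(P\textsubscript{\arabic*})}, ref=P\textsubscript{\arabic*}, start=0]
  \item\label{P0} $\I_a(\S_y(u),\,Q)=[v_{|\partial Q+a}]$ for any dyadic $k$-face~$Q$ and a.e.~$a$ such that
  $Q+a\subseteq\Omega$.
  \item\label{P1} $\I(\S_y(u),\,R)=[v_*(\partial R)]$ for any integral $k$-chain~$R$ such that $\spt R\subseteq\Omega$ and
  $\spt\partial R\cap\spt\S_y(u)=\emptyset$. The right-hand side is defined by~\eqref{class}, with
  $U=\Omega\setminus\spt\S_y(u)$.
  \item\label{P2} $v\in W^{1,k-1}(\Omega,\,\NN)\cap H^{1,k-1}_{\mathrm{loc}}(\Omega\setminus\spt\S_y(u),\,\NN)$.
 \end{enumerate}
 Moreover, the following estimates hold for any~$u$, $u_0$, $u_1\in X$.
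 \begin{enumerate}[label=\emph{(P\textsubscript{\arabic*})}, ref=P\textsubscript{\arabic*}, start=3]
  \item\label{P3} There are chains $R_y\in\M_{d-k+1}$, supported in~$\overline\Omega$, such that $\S_y(u)=\partial R_y$
  in~$\F_{d-k}(\Omega;\,\G)$ for a.e.~$y$ and
  \[
   \int_{\R^m}\M(R_y)\,\d y\leq C\,\|u\|_{L^\infty(\Omega)}\,\|\nabla u\|^{k-1}_{L^{k-1}(\Omega)}.
  \]
  \item\label{P4} If $u\in W^{1,k}(\Omega,\,\R^m)$, then~$\S_y(u)$ has finite mass for a.e.~$y$ and
  \[
   \int_{\R^m}\M(\S_y(u))\,\d y\leq C\,\|\nabla u\|^k_{L^k(\Omega)}.
  \]
  \item\label{P5} We have
  \[
   \int_{\R^m}\F_\Omega(\S_y(u_1)-\S_y(u_0))\,\d y\leq
   C\int_\Omega|u_1-u_0|\left(|\nabla u_0|^{k-1}+|\nabla u_1|^{k-1}\right)\!.
  \]
 \end{enumerate}
 Finally, $\S$ is unique in each of the following senses.
 \begin{enumerate}[label=\emph{(U\textsubscript{\arabic*})}, ref=U\textsubscript{\arabic*}]
  \item\label{U1} For any~$u\in X$, $\S(u)$ is the only element of~$Y$ that satisfies~\eqref{P0}.
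  \item\label{U2} $\S$ is the only continuous map~$X\to Y$ that satisfies~\eqref{P1} and is such that, for any
  $u\in C^\infty(\overline\Omega,\,\R^m)$ and a.e.~$y$, $\S_y(u)$ is a cycle with thin support in~$\Omega$.
 \end{enumerate}
\end{theorem}

Properties \eqref{P1}--\eqref{P5} imply those of~\cite[Theorem~3.1]{CO1}. There, the negligible set of~$y$'s in~\eqref{P1}
may depend on~$R$; this weaker form is all we use in the proof of~\eqref{U2}. The operator of~\cite{CO1} maps smooth maps
to smooth relative cycles, so it coincides with ours.

\begin{remark}\label{rk:nonunique}
 In~\cite{CO1}, uniqueness is claimed among all the continuous maps that satisfy~\eqref{P1}. This is false whenever~$\G\neq0$.
 Consider the group~$\partial\M_{n+1}$, which is complete for the norm $\inf\{\M(R)\colon\partial R=T\}$. The chains whose
 support misses a given open ball form a closed subgroup. This subgroup has empty interior, because it does not contain
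 $g\,\partial D$ if $g\neq0$ and~$D$ is an $(n+1)$-disk in the ball, however small. By Baire's theorem, there are boundaries~$T_j$
 with $\spt T_j\supseteq\Omega$ and $\F(T_j)\leq2^{-j}$. Set $\S'_y(u):=T_j$ for $j\leq|y|<j+1$ and for all~$u$.
 Then $\S'\colon X\to Y$ is constant, hence continuous. For~$\S'$, property~\eqref{P1} only concerns chains with $\partial R=0$,
 and for these both sides vanish. Yet $\S'(0)\neq0=\S(0)$. The uniqueness argument in~\cite{CO1} applies~\eqref{P1} to almost
 every translate of a cube, so it tacitly uses a condition like the one in~\eqref{U2}.
\end{remark}

\subsection{The case of smooth maps}

We work in the whole of~$\R^d$, with a norm stronger than that of~$Y$. Let~$\BB$ be the group of maps of the form
$y\mapsto T_y=\partial R_y$, with $R\in L^1(\R^m,\,\M_{n+1})$. For $U=\R^d$ or $U=\Omega$, we set
\[
 \|T\|_U:=\inf\left\{\int_{\R^m}\M(R_y\mres U)\,\d y\colon R\in L^1(\R^m,\,\M_{n+1}), \ \partial R=T\right\}\!.
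\]
The norm~$\|\cdot\|_{\R^d}$ makes~$\BB$ complete, since~$\BB$ is the quotient of a complete group by a closed subgroup.
It dominates $\int\F(T_y)\,\d y$ and, by~\eqref{relative}, we have $\|T\|_Y\leq\|T\|_\Omega\leq\|T\|_{\R^d}$.

\begin{prop}\label{prop:smooth}
 There is a map $\S\colon C^\infty_{\mathrm{c}}(\R^d,\,\R^m)\to\BB$ such that~$\S(0)=0$ and, for $U=\R^d$ or~$U=\Omega$,
 \begin{gather}
  \|\S(u_1)-\S(u_0)\|_U\leq C\int_U\DD(u_0,\,u_1), \label{filling}\\
  \int_{\R^m}\M(\S_y(u)\mres U)\,\d y\leq C\int_U|\nabla u|^k. \label{mass}
 \end{gather}
 Moreover, for a.e.~$y$, the closed set $Z_y:=(u-y)^{-1}(\X)$ is thin, it contains~$\spt\S_y(u)$, and
 \begin{equation}\label{index-smooth}
  \I_a(\S_y(u),\,P)=\ell_y(u,\,P+a) \qquad\textrm{for any dyadic $k$-chain~$P$ and a.e.~}a.
 \end{equation}
\end{prop}
\begin{proof}
 \setcounter{step}{0}
 \begin{step}[The discrete chains]
  For a.e.~$y$, we define
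  \[
   \S^h_y(u):=\sum_{Q\in K^k_h}\ell_y(u,\,Q)\,Q^*.
  \]
  Only the faces that meet~$Z_y$ contribute, and $Z_y\subseteq\spt u$ if~$-y\notin\X$, so the sum is finite.
  Given~$u_0$, $u_1$, with affine homotopy~$V$, we define a $p$-cochain by $r_y(F):=\ell_y(V,\,[0,\,1]\times F)$.
  For any $k$-face~$Q$, the chain
  \[
   \partial([0,\,1]\times Q)=\{1\}\times Q-\{0\}\times Q-[0,\,1]\times\partial Q
  \]
  is a cycle, so $\ell_y(u_1,\,Q)-\ell_y(u_0,\,Q)=r_y(\partial Q)$. By~\eqref{dual}, this means that
  \[
   \S^h_y(u_1)-\S^h_y(u_0)=\pm\,\partial r_y^*.
  \]
  Taking~$u_0=0$, we see that $\S^h(u)\in\BB$; in particular, $\S^h_y(u)$ is a cycle.
  By~\eqref{prism} and Lemma~\ref{lemma:box},
  \begin{align}
   \|\S^h(u_1)-\S^h(u_0)\|_U &\leq Ch^{d-p}\sum_{F\in K^p_h\colon F^*\cap U\neq\emptyset}\ \int_F\DD(u_0,\,u_1),
   \label{filling-h}\\
   \int_{\R^m}\M(\S^h_y(u)\mres U)\,\d y &\leq Ch^{d-k}\sum_{Q\in K^k_h\colon Q^*\cap U\neq\emptyset}\ \int_Q|\nabla u|^k.
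   \label{mass-h}
  \end{align}
  These are Riemann sums of continuous functions with compact support. Since~$|\partial U|=0$, their upper limits
  as~$h\to0$ are bounded by the right-hand sides of~\eqref{filling} and~\eqref{mass}.
 \end{step}

 \begin{step}[Passage to the limit]
  Let $\phi\colon\R\to\R$ be defined by
  \[
   \phi(t)=2t \ \textrm{ on } [-h/4,\,h/4], \qquad \phi(t)=h/2 \ \textrm{ on } [h/4,\,3h/4], \qquad \phi(t+h)=\phi(t)+h.
  \]
  The map $\Phi(x):=(\phi(x_1),\ldots,\phi(x_d))$ is $2$-Lipschitz and moves points by at most~$Ch$.
  Let $q\in K^k_{h/2}$. If the~$n$ coordinates that are constant on~$q$ all belong to~$h\Z$, then~$q$ lies in a face
  $Q\in K^k_h$ and, with matching orientations, $\Phi_*q^*=Q^*$. Otherwise, $\Phi$ collapses a side of~$q^*$,
  and~$\Phi_*q^*=0$. Since~$\ell_y$ is additive, it follows that
  \[
   \Phi_*\S^{h/2}_y(u)=\S^h_y(u).
  \]
  Under the affine homotopy from the identity to~$\Phi$, the cycle~$\S^{h/2}_y(u)$ sweeps out a chain of mass at most
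  $Ch\,\M(\S^{h/2}_y(u))$, whose boundary is $\S^h_y(u)-\S^{h/2}_y(u)$. By~\eqref{mass-h},
  \[
   \|\S^h(u)-\S^{h/2}(u)\|_{\R^d}\leq C(u)\,h.
  \]
  Hence~$\S^h(u)$ converges in~$\BB$ to a limit~$\S(u)$, and $\F(\S^h_y(u)-\S_y(u))\to0$ for a.e.~$y$.
  Now~\eqref{filling} follows from~\eqref{filling-h}. Likewise, \eqref{mass} follows from~\eqref{mass-h}, by Fatou's lemma
  and the lower semi-continuity of the mass, first for~$U=\R^d$ and then for~$U=\Omega$.
 \end{step}

 \begin{step}[Support and intersections]
  The chain~$\S^h_y(u)$ is supported within distance~$Ch$ of~$Z_y$, so $\spt\S_y(u)\subseteq Z_y$. Any given $p$-cube is
  disjoint from~$Z_y$ for a.e.~$y$. By Fubini's theorem, $Z_y$ is then thin for a.e.~$y$. Fix such a~$y$ and a dyadic
  $k$-chain~$P$. For a.e.~$a$, the cycle $\partial P+a$ does not meet~$Z_y$. Since~$a_h\to a$, \eqref{dual} and homotopy
  invariance give
  \[
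   \I_a(\S^h_y(u),\,P)=\ell_y(u,\,P+a_h)=\ell_y(u,\,P+a) \qquad\textrm{for~$h$ small enough.}
  \]
  By~\eqref{I-flat}, the left-hand side converges in~$L^1(\d a)$ to $\I_a(\S_y(u),\,P)$. This proves~\eqref{index-smooth}.
  \qedhere
 \end{step}
\end{proof}

\subsection{The case of Sobolev maps}

Let~$X_{\mathrm{c}}$ be the set of bounded, compactly supported maps in~$W^{1,p}(\R^d,\,\R^m)$.
We need the following form of the projection argument of~\cite{HKL} (compare with~\cite{CO1}).

\begin{lemma}\label{lemma:projection}
 Let~$u_j$ be mollifications of~$u\in X_{\mathrm{c}}$, and let $v_j:=\RR\circ(u_j-y)$, $v:=\RR\circ(u-y)$.
 There is a subsequence such that, for a.e.~$y$, the functions~$\theta(u_j-y)^{-p}$ are locally integrable, the maps~$v_j$,
 $v$ belong to~$W^{1,p}_{\mathrm{loc}}(\R^d,\,\NN)$, and $\sum_j\|v_j-v\|^p_{W^{1,p}(\R^d)}<+\infty$.
\end{lemma}
\begin{proof}
 By~\eqref{theta} and Fubini's theorem, $\theta(u_j-y)^{-p}$ and~$\theta(u-y)^{-p}$ are locally integrable for a.e.~$y$.
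 The map~$v_j$ is smooth away from a closed, thin set, which is missed by almost every line parallel to an axis.
 Its pointwise gradient is in~$L^p_{\mathrm{loc}}$ by~\eqref{retraction}, so $v_j\in W^{1,p}_{\mathrm{loc}}$.

 Passing to a subsequence, we may assume that $u_j\to u$ and $\nabla u_j\to\nabla u$ a.e., and that $|\nabla u_j|\leq g\in L^p$.
 Let $B\subseteq\R^m$ be a ball. Both~$\RR$ and~$\nabla\RR$ are in~$L^p_{\mathrm{loc}}$, and translations are continuous in this
 space. Hence, for a.e.~fixed~$x$,
 \[
  \RR(u_j(x)-\cdot)\to\RR(u(x)-\cdot), \qquad
  \nabla\RR(u_j(x)-\cdot)\,\nabla u_j(x)\to\nabla\RR(u(x)-\cdot)\,\nabla u(x)
 \]
 in~$L^p(B)$, with norms bounded by a constant times~$1+g(x)$. The differences vanish for~$x$ outside a fixed compact set.
 By dominated convergence in~$x$, they tend to zero in~$L^p(\R^d\times B)$. A diagonal argument over larger and larger
 balls~$B$ completes the proof.
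\end{proof}

The next result is proved in Section~\ref{sect:removal}, independently of the operator~$\S$.

\begin{prop}\label{prop:removal}
 Let~$U\subseteq\R^d$ be an open cube and let~$B\csubset U$ be a ball. Let $\psi\colon\overline U\to[0,\,+\infty)$ be a continuous
 function such that $\psi^{-p}\in L^1(U)$ and~$\{\psi=0\}$ is thin. Let $w\in W^{1,p}(U,\,\NN)$ be smooth on~$\{\psi>0\}$, with
 $|\nabla w|\leq1/\psi$. Suppose that there is~$R\in\M_{n+1}$ such that
 \begin{equation}\label{hp-removal}
  [w_{|\partial Q+a}]=\I_a(R,\,\partial Q)
 \end{equation}
 for any dyadic $k$-face~$Q$ and a.e.~$a$ such that $Q+a\subseteq U$. Then,
 \[
  \inf\left\{\|\varphi-w\|^p_{W^{1,p}(B)}\colon\varphi\in C^\infty(\overline B,\,\NN)\right\}\leq C\,\M(R).
 \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}]
 \setcounter{step}{0}
 \begin{step}[Definition of~$\S$ and proof of \eqref{P3}--\eqref{P5}]
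  Let~$u_j$ be mollifications of~$u\in X_{\mathrm{c}}$. By~\eqref{filling} and the continuity of~$\DD$, the
  sequence~$\S(u_j)$ is Cauchy in~$\BB$. We call its limit~$\S(u)$. The estimate~\eqref{filling} passes to the limit.
  So does~\eqref{mass} if~$u\in W^{1,k}$, again by Fatou's lemma and lower semi-continuity.

  Since~$\Omega$ is smooth, any~$u\in X$ has an extension in~$X_{\mathrm{c}}$, which belongs to~$W^{1,k}$ if~$u$ does.
  We denote the extension by~$u$ as well, and we take the class of~$\S_y(u)$ in~$\F_n(\Omega;\,\G)$. By~\eqref{filling}
  with~$U=\Omega$, this class does not depend on the extension, and~\eqref{P5} holds. In particular, $\S\colon X\to Y$
  is continuous. Taking~$u_0=0$ in the same estimate, and restricting to~$\Omega$ an almost optimal~$R$ in the definition
  of~$\|\cdot\|_\Omega$, we obtain~\eqref{P3}. (If $\nabla u=0$ in~$\Omega$, we take~$R=0$.) Finally, \eqref{P4}
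  is~\eqref{mass} for the representative~$\S_y(u)\mres\Omega$.
 \end{step}

 \begin{step}[Proof of~\eqref{P0}]
  We choose a subsequence as in Lemma~\ref{lemma:projection} such that, in addition,
  $\sum_j\|\S(u_j)-\S(u)\|_{\R^d}<+\infty$. Then, for a.e.~$y$,
  \begin{equation}\label{Rj}
   \S_y(u_j)-\S_y(u)=\partial R_j \qquad\textrm{with } \sum_j\M(R_j)<+\infty.
  \end{equation}
  In this step and the next two, we fix~$y$ such that~$\S_y(u)$ is a boundary and such that~\eqref{Rj},
  Lemma~\ref{lemma:projection} and Proposition~\ref{prop:smooth} apply to all the~$u_j$'s.

  Let~$P$ be a dyadic $k$-chain. By Fubini's theorem, for a.e.~$a$ the maps~$v_j$ converge to~$v$ in~$W^{1,p}$ on each face
  of~$\partial P+a$. They are also smooth near these faces, for a.e.~$a$. Thus $\ell_y(u_j,\,P+a)=[v_{|\partial P+a}]$ for
  large~$j$. On the other hand, by~\eqref{Rj} and~\eqref{I-flat}, $\I_a(\S_y(u_j),\,P)$ converges to $\I_a(\S_y(u),\,P)$ for a.e.~$a$.
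  Passing to the limit in~\eqref{index-smooth}, we obtain
  \begin{equation}\label{index}
   \I_a(\S_y(u),\,P)=[v_{|\partial P+a}] \qquad\textrm{for a.e.~}a\in\R^d.
  \end{equation}
  This contains~\eqref{P0}.
 \end{step}

 \begin{step}[Proof of~\eqref{P1}]
  Let~$R$ be as in~\eqref{P1}, and let $c'=\partial R-\partial A$ be a dyadic cycle, with~$A$ an integral chain supported in
  $\Omega\setminus\spt\S_y(u)$. Since~$\R^d$ is contractible, $c'=\partial P$ for some dyadic chain~$P$. As $R-A-P$ is a cycle
  and~$\S_y(u)$ is a boundary, \eqref{I-basic} gives $\I_a(\S_y(u),\,R-A-P)=0$. Moreover, $\I_a(\S_y(u),\,A)=0$ for a.e.~small~$a$,
  because the supports are disjoint. By~\eqref{index},
  \[
   \I(\S_y(u),\,R)=\I_a(\S_y(u),\,R)=\I_a(\S_y(u),\,P)=[v_{|c'+a}]
  \]
  for a.e.~small~$a$. This shows that $[v_*(\partial R)]$ is well-defined and that~\eqref{P1} holds.
 \end{step}

 \begin{step}[Proof of~\eqref{P2}]
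  We know that $v\in W^{1,p}(\Omega,\,\NN)$. Take an open cube $U\csubset\Omega\setminus\spt\S_y(u)$ and a ball~$B\csubset U$.
  For any dyadic $k$-face~$Q$ and a.e.~$a$ such that $Q+a\subseteq U$, we have $\I_a(\S_y(u),\,Q)=0$. Hence,
  by~\eqref{index-smooth}, \eqref{Rj} and~\eqref{I-basic},
  \[
   [(v_j)_{|\partial Q+a}]=\I_a(\partial R_j,\,Q)=\pm\,\I_a(R_j,\,\partial Q).
  \]
  We apply Proposition~\ref{prop:removal} with $w=v_j$, $R=\pm R_j$, and~$\psi$ a small multiple of~$\theta(u_j-y)$.
  The constant in the proposition does not depend on~$\psi$, so the distance from~$v_j$ to~$H^{1,p}(B,\,\NN)$ tends to zero.
  Since $v_j\to v$ in~$W^{1,p}(B)$, we conclude that $v\in H^{1,p}(B,\,\NN)$.
 \end{step}

 \begin{step}[Uniqueness]
  Statement~\eqref{U1} follows from Lemma~\ref{lemma:White}. By Proposition~\ref{prop:smooth}, $\S$ satisfies the conditions
  in~\eqref{U2}. Let~$\S'$ be another such map and let~$u$ be smooth. For a.e.~$y$, property~\eqref{P1} for~$\S'_y(u)$ applies to
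  all the admissible chains~$Q+a$ with~$Q$ a dyadic $k$-face and~$a\in\mathbb{Q}^d$, as there are countably many of them.
  Fix~$Q$, and let~$O$ be the set of points~$a$ such that $Q+a\subseteq\Omega$ and~$\partial Q+a$ misses $Z_y\cup\spt\S'_y(u)$.
  This set is open and, by thinness, it contains a.e.~$a$ such that $Q+a\subseteq\Omega$. The functions
  $a\mapsto\I(\S'_y(u),\,Q+a)$ and $a\mapsto\ell_y(u,\,Q+a)$ are locally constant on~$O$ and agree at rational points, so they agree
  on~$O$. Thus~$\S'(u)$ satisfies~\eqref{P0}, and $\S'(u)=\S(u)$ by~\eqref{U1}. Smooth maps are sequentially dense in~$X$,
  so~$\S'=\S$ by continuity. \qedhere
 \end{step}
\end{proof}

\subsection{Removal of the singularities}
\label{sect:removal}

\begin{proof}[Proof of Proposition~\ref{prop:removal}]
 Fix~$\delta\in(0,\,1)$, and set
 \[
  \mu:=\M(R)+\int_{\{\psi<2\delta\}}\psi^{-p}.
 \]
 We will construct a Lipschitz, $\NN$-valued map on a neighbourhood of~$\overline B$ whose $W^{1,p}$-distance from~$w$ is as close
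 as we like to a number no larger than~$C\mu^{1/p}$. This suffices, because Lipschitz maps can be mollified and projected back
 onto~$\NN$, and because $\mu\to\M(R)$ as~$\delta\to0$.

 \setcounter{step}{0}
 \begin{step}[Choice of a grid]
  Take~$h\leq\delta$ so small that $2\sqrt d\,h<\dist(B,\,\partial U)$ and~$\psi$ oscillates by less than~$\delta$ on any set of
  diameter at most~$2\sqrt d\,h$. Given~$a\in[0,\,h]^d$, let~$U_h$ be the union of the closed $d$-cubes of~$K_h+a$ contained in~$U$.
  This is a box, which contains~$\overline B$ in its interior. Let~$\Sigma$ be its $p$-skeleton. For a $p$-face $F=F_0+a$ of~$\Sigma$,
  set $r(F):=\I_a(R,\,F_0)$. By~\eqref{average} and Fubini's theorem, we can choose~$a$ so that $\psi>0$ on~$\Sigma$,
  \eqref{hp-removal} holds for all the $k$-faces of~$U_h$, and
  \begin{equation}\label{grid}
   h^{d-p}\sum_{F\subseteq\Sigma}\left(|r(F)|+\int_{F\cap\{\psi<2\delta\}}\psi^{-p}\right)\leq C\mu.
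  \end{equation}
  We call a cube of~$U_h$ \emph{bad} if it meets~$\{\psi\leq\delta\}$ or if it has a face with~$r(F)\neq0$, and \emph{good} otherwise.
  On good cubes, $|\nabla w|\leq1/\delta$. Let~$E$ be the union of the cubes of~$U_h$ that meet a bad cube. Those that meet a bad cube
  of the first kind lie in~$\{\psi<2\delta\}$, a set of measure at most~$(2\delta)^p\mu$. By~\eqref{grid}, there are at
  most~$Ch^{p-d}\mu$ others. As~$h\leq\delta$, we deduce
  \begin{equation}\label{E}
   |E|\leq C\delta^p\mu.
  \end{equation}
 \end{step}

 \begin{step}[Correction on the skeleton]
  In the interior of each face with~$r(F)\neq0$, we modify~$w_{|F}$ into a Lipschitz map~$\hat w$ such that
  \begin{equation}\label{bubble}
   [\hat w_*F-w_*F]=-r(F), \qquad \int_F|\nabla\hat w|^p\leq\int_F|\nabla w|^p+C\,|r(F)|.
  \end{equation}
  To do so, we first compose~$w$ with a $C$-Lipschitz map~$F\to F$ that collapses a small cube to a point and is the identity
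  outside the concentric cube of twice the size. If the cube is small enough, the energy increases by less than~$1$.
  Next, we write~$-r(F)$ as a sum of~$|r(F)|$ generators of~$\G$ or their opposites. We insert maps that represent them in as many
  disjoint subcubes of the small cube. Since~$\NN$ is compact and connected, each generator is represented by a $C$-Lipschitz map
  on the unit cube with any prescribed constant value on the boundary. The $p$-energy is scale-invariant in dimension~$p$,
  so~\eqref{bubble} follows.

  We set $\hat w:=w$ on the rest of~$\Sigma$ and on the good cubes. By~\eqref{hp-removal} and~\eqref{bubble}, $\hat w$ is null-homotopic
  on the boundary of each $k$-face of~$U_h$, so~$\hat w_{|\Sigma}$ extends continuously to the $k$-skeleton. As~$U_h$ is contractible,
  the inclusion of~$\Sigma$ in the $k$-skeleton is null-homotopic, and hence so is~$\hat w_{|\Sigma}$. Therefore, $\hat w_{|\Sigma}$ has a
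  continuous extension~$U_h\to\NN$ and, by regularisation, a Lipschitz one. We call the latter~$\bar w$. No estimate on~$\bar w$ will
  be needed.
 \end{step}

 \begin{step}[Collapsing the bad cubes]
  In each cube, let $\xi\in[-1,\,1]^d$ be the centred and rescaled coordinates of the point~$x$. Let~$\lambda(x)$ be the $k$-th smallest
  of the numbers $|\xi_1|,\ldots,|\xi_d|$. For $0<s\leq1$, let~$\Theta_s(x)$ be the point of the same cube whose coordinates are the
  numbers~$\xi_i/s$, truncated at~$\pm1$. These definitions agree on common faces. We have $\Theta_1(x)=x$, and
  $\Theta_{\lambda(x)}(x)\in\Sigma$ if~$\lambda(x)>0$. When~$s$ is a locally Lipschitz function of~$x$,
  \begin{equation}\label{Theta}
   \big|\nabla\big(\Theta_{s(x)}(x)\big)\big|\leq C\,\frac{1+h|\nabla s|}{s}.
  \end{equation}
  The set~$\{\lambda\leq t\}$ occupies a fraction at most~$Ct^k$ of each cube, so the integral of~$\lambda^{-p}$ over a cube is at most~$Ch^d$.

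  Let~$\zeta$ be the minimum between~$1$ and~$h^{-1}$ times the distance from the bad cubes. Then $\zeta=0$ on the bad cubes and
  $\zeta=1$ outside~$E$. On~$\{\lambda>0\}$, we define
  \[
   w_0(x):=\hat w\big(\Theta_{\max\{\lambda(x),\,\zeta(x)\}}(x)\big).
  \]
  This makes sense, because the bad cubes are sent to~$\Sigma$, and we have $w_0=w$ outside~$E$. On a good cube, \eqref{Theta} gives
  $|\nabla w_0|\leq C/(\delta\lambda)$, so the energy of~$w_0$ there is at most~$C\delta^{-p}h^d$.

  Now, let~$\sigma$ be a bad cube. Consider the part of~$\sigma$ where a given $p$-tuple~$\xi'$ of coordinates are the smallest in
  modulus, and let~$\xi''$ be the other coordinates. There, $\lambda=\min_i|\xi_i''|$ and $w_0=\hat w(\xi'/\lambda,\,\sign\xi'')$.
  We integrate first over $\xi'\in[-\lambda,\,\lambda]^p$, so that the change of variables cancels the factor~$\lambda^{-p}$
  from~\eqref{Theta}, and then over~$\xi''$. We obtain
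  \[
   \int_\sigma|\nabla w_0|^p\leq Ch^{d-p}\sum_{F\subseteq\sigma}\int_F|\nabla\hat w|^p.
  \]
  We sum over the cubes of~$E$, using \eqref{bubble}, \eqref{grid}, \eqref{E} and the inequality
  $|\nabla w|^p\leq\psi^{-p}\mathbf{1}_{\{\psi<2\delta\}}+\delta^{-p}$. The result is
  \begin{equation}\label{w0}
   \int_{U_h}\big(|w_0-w|^p+|\nabla w_0-\nabla w|^p\big)
   \leq C\int_E\big(1+|\nabla w_0|^p+|\nabla w|^p\big)\leq C\big(\mu+\delta^{-p}|E|\big)\leq C\mu.
  \end{equation}
 \end{step}

 \begin{step}[Filling in the singular set]
  For $0<\eps<1$, we set $s_\eps:=\max\{\lambda,\,\min\{\zeta,\,\lambda^2/\eps^2\}\}$ and
  \[
   w_\eps(x):=\begin{cases}
    \hat w\big(\Theta_{s_\eps(x)}(x)\big) & \textrm{if } \lambda(x)\geq\eps^2,\\
    \bar w\big(\Theta_{\eps^2}(x)\big) & \textrm{if } \lambda(x)\leq\eps^2.
   \end{cases}
  \]
  On the bad cubes and on~$\{\lambda=\eps^2\}$ we have $s_\eps=\lambda$, so~$\Theta_{s_\eps}$ takes values in~$\Sigma$, where
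  $\hat w=\bar w$. Thus~$w_\eps$ is a well-defined Lipschitz map~$U_h\to\NN$. It coincides with~$w_0$ on~$\{\lambda\geq\eps\}$.
  Since $s_\eps\geq\lambda$ and $h|\nabla s_\eps|/s_\eps\leq C/\lambda$, \eqref{Theta} gives $|\nabla w_\eps|\leq L/\lambda$ on~$U_h$,
  where~$L$ depends on~$\hat w$ and~$\bar w$ but not on~$\eps$. As $1/\lambda\in L^p$, dominated convergence shows that
  $w_\eps\to w_0$ in~$W^{1,p}(U_h)$ as~$\eps\to0$. Together with~\eqref{w0}, this completes the proof. \qedhere
 \end{step}
\end{proof}

\end{document}
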